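\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Small Deviations of Independent Sums via the AM--GM Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Feige's inequality says that if $X$ is a sum of independent nonnegative random variables, each of mean at most $1$, then
\[ \Pr[X < \E[X] + 1] \geq \alpha \]
for an absolute constant $\alpha > 0$. Garnett obtained $\alpha = 7/50$ by a fourth moment method, and the optimal value $1/e$ was reached in 2026. We give a simpler proof of these bounds. It reveals the summands one at a time, and uses one convexity lemma and the inequality of arithmetic and geometric means. No reduction to two-point distributions is needed.
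\end{abstract}

\section{Introduction}

\subsection{Feige's Inequality}
Consider independent nonnegative random variables $X_1, \ldots, X_n$ whose means are at most $1$, and write $X$ for their sum. The problem is to bound
\begin{equation}\label{problem}
\Pr[X < \E[X] + \delta]
\end{equation}
from below by a positive quantity that does not depend on the distributions or on $n$. For $\delta = 1$, Feige \cite{feige} proved the bound $1/13$ and conjectured $1/e$. The constant was raised to $1/8$ by He, Zhang, and Zhang \cite{hzz}, to $7/50$ by Garnett \cite{garnett}, and further by Guo, He, Ling, and Liu \cite{ghll}. It cannot exceed $1/e$. Indeed, if each $X_i$ equals $n+\delta$ with probability $1/(n+\delta)$ and is $0$ otherwise, then
\begin{equation}\label{example}
\Pr[X < \E[X] + \delta] = \left(1 - \frac{1}{n+\delta}\right)^n,
\end{equation}
which tends to $1/e$ as $n \to \infty$.

The conjecture was settled by Fu, Han, Wang, Yan, Zhang, and Zhou \cite{fu} and by Nie and Wei \cite{nw}, in both cases with the help of a theorem of Vlassis and Thomas \cite{vt}. Ling \cite{ling} then proved the more general conjecture of Samuels, and Han and Nie \cite{hn} simplified and refined his result.

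The simplest earlier proof we know is that of Milojevi\'c and Sudakov \cite{ms}, which builds on this last line of work. They first reduce to two-point distributions, by approximation and linear programming. They then replace the variables one by one with their lower values, in an order chosen so that the mean of the sum, conditioned on lying below the threshold, never increases. One lemma estimates the effect of a replacement, a second shows that a suitable replacement always exists, and two applications of Bernoulli's inequality bound the resulting product.

\subsection{Our Results}
In Section \ref{main} we give a new proof of the following theorem.

\begin{theorem}\label{thm}
Suppose that $X = X_1 + \cdots + X_n$, where the $X_i$ are independent, nonnegative, and of mean at most $1$. Then
\[ \Pr[X < \E[X] + 1] \geq \left(\frac{n}{n+1}\right)^n > \frac{1}{e}. \]
\end{theorem}

This contains the main theorem of \cite{garnett}, both with the constant $7/50$ and with the slightly larger constant $\frac{46}{279}e^{-4/25}$ proved there. The statement is due to \cite{fu, nw}, and our contribution is the proof. It works with the given distributions, never modifies them, and takes them in any order. Its one lemma concerns a sum of two random variables, and the only results it quotes are Jensen's inequality and the AM--GM inequality.

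We owe to \cite{hn, ms} (see also \cite{csw}) the idea of writing the probability as a product of one-variable ratios and controlling these by truncated first moments. Our ratios come instead from the Doob martingale of the event, a standard device. The lemma ends with the classical single-crossing argument behind Chebyshev's association inequality. What we believe to be new is to average the martingale ratios against the negative part of the centered sum, together with the lemma that bounds these averages.

In Section \ref{larger} we shift the same argument to recover the sharp bound of \cite{fu} for larger deviations, which is the form proved in \cite{ms}.

\begin{theorem}\label{thmdelta}
Under the hypotheses of Theorem \ref{thm}, for every $\delta \geq 1$,
\[ \Pr[X < \E[X] + \delta] \geq \left(1 - \frac{1}{n+\delta}\right)^n. \]
\end{theorem}

By (\ref{example}), both theorems are tight for every $n$. We do not treat $\delta < 1$ or Samuels' conjecture; for these, see \cite{ling, hn}.

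\section{Setup}\label{setup}

\subsection{Notation}
Write $x_+ = \max\{x, 0\}$. The centered variables $Y_i = X_i - \E[X_i]$ are independent, with $\E[Y_i] = 0$ and $Y_i \geq -1$. Put
\[ S = Y_1 + \cdots + Y_n, \qquad A = \{S < 1\}, \qquad W = (-S)_+. \]
Our task is to bound $\Pr[A]$, which is positive because $\E[S] = 0$. The variable $W$ will serve as a weight. It vanishes outside $A$, and $-S\ind_A \leq W$.

\subsection{A Product of Ratios}
For $0 \leq k \leq n$, let $\F_k$ be the $\sigma$-field generated by $Y_1, \ldots, Y_k$, and let
\[ p_k = \Pr[A \mid \F_k], \]
so that $p_0 = \Pr[A]$ and $p_n = \ind_A$. For $k \geq 1$, set $R_k = p_k/p_{k-1}$ if $p_{k-1} > 0$, and $R_k = 0$ otherwise.

Almost surely on $A$, every $p_k$ is positive, since $\Pr[A \cap \{p_k = 0\}] = \E[p_k \ind_{\{p_k = 0\}}] = 0$. Hence on $A$ we have $R_1 \cdots R_n = 1/p_0$, and the AM--GM inequality gives $n p_0^{-1/n} \leq R_1 + \cdots + R_n$. Multiplying by $W$, which vanishes outside $A$, and taking expectations, we get
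\begin{equation}\label{amgm}
n\, p_0^{-1/n} \E[W] \leq \sum_{k=1}^n \E[W R_k].
\end{equation}

\section{Proof of the Main Theorem}\label{main}

\subsection{A Lemma}
The following lemma, proved in Section \ref{lemmaproof}, bounds each term on the right of (\ref{amgm}). Think of $Y$ as the variable about to be revealed, and of $Z$ as the rest of the sum.

\begin{lemma}\label{key}
Let $Y$ and $Z$ be independent integrable random variables, with $\E[Y] = 0$ and $Y \geq -1$. Put $S = Y + Z$, $A = \{S < 1\}$, $W = (-S)_+$, and
\[ p = \Pr[A], \qquad u(y) = \Pr[y + Z < 1]. \]
Then
\[ \E[W u(Y)] \leq p \, \E[W - Y \ind_A]. \]
\end{lemma}

\subsection{Proof of Theorem \ref{thm}}
\begin{proof}
Fix $k$, condition on the values of $Y_1, \ldots, Y_{k-1}$, and apply Lemma \ref{key} with $Y = Y_k$ and $Z = S - Y_k$. These two variables are independent under the conditioning, and the law of $Y_k$ is unchanged. Here $p = p_{k-1}$ and $u(Y_k) = p_k$, so dividing by $p_{k-1}$ gives
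\[ \E[W R_k \mid \F_{k-1}] \leq \E[W - Y_k \ind_A \mid \F_{k-1}]. \]
This also holds where $p_{k-1} = 0$, since both sides are then $0$. Taking expectations, summing over $k$, and using (\ref{amgm}), we find that
\begin{equation}\label{sum}
n\, p_0^{-1/n} \E[W] \leq n \E[W] + \E[-S \ind_A].
\end{equation}
The right side is at most $(n+1)\E[W]$, because $-S\ind_A \leq W$. If $\E[W] > 0$, it follows that $p_0^{-1/n} \leq 1 + 1/n$, that is,
\[ p_0 \geq \left(1 + \frac{1}{n}\right)^{-n} > \frac{1}{e}. \]
If $\E[W] = 0$, then the mean-zero variable $S$ is almost surely $0$, and $p_0 = 1$.
\end{proof}

The example (\ref{example}) with $\delta = 1$ explains why nothing is lost. There $A$ is the event that every $Y_k$ equals $-1$. On this event $W = n$, and all the ratios $R_k$ equal $1 + 1/n$, so each step above is an equality.

\subsection{Proof of Lemma \ref{key}}\label{lemmaproof}
\begin{proof}
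Consider the convex function
\[ f(y) = \E[(-y-Z)_+] + py, \]
and let $m = \E[f(Y)]$. Since $Y$ has mean zero and is independent of $Z$, we have $m = \E[W]$. By Jensen's inequality in $Y$, followed by the pointwise bound $(1-S)_+ \leq W + \ind_A$,
\[ f(-1) = \E[(1-Z)_+] - p \leq \E[(1-S)_+] - p \leq m. \]
By convexity, the set $I = \{y \geq -1 : f(y) \leq m\}$ is therefore an interval whose left endpoint is $-1$. Let $c = \inf_{y \in I} u(y)$. As $u$ is nonincreasing, we have $u \geq c$ on $I$, while $u \leq c$ to the right of $I$, where $f > m$. Thus
\[ \big(f(y) - m\big)\big(u(y) - c\big) \leq 0 \qquad \text{for all } y \geq -1. \]
Substitute $y = Y$ and take expectations. Since $\E[f(Y) - m] = 0$ and $\E[u(Y)] = p$, we obtain
\[ \E[f(Y) u(Y)] \leq mp = p\E[W]. \]
By independence, the left side equals $\E[W u(Y)] + p \E[Y \ind_A]$, which proves the lemma.
\end{proof}

\section{Larger Deviations}\label{larger}
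Lemma \ref{key} places no condition on the mean of $Z$, so we are free to move the threshold.

\begin{proof}[Proof of Theorem \ref{thmdelta}]
We may assume $\delta > 1$. Repeat the argument with
\[ A = \{S < \delta\}, \qquad W = (\delta - 1 - S)_+. \]
Again $\Pr[A] > 0$ and $W$ vanishes outside $A$, so (\ref{amgm}) holds. Applying Lemma \ref{key} conditionally, now with $Y = Y_k$ and $Z = S - Y_k - (\delta - 1)$, gives (\ref{sum}) as before. We always have $-S \leq n$, and $s/(s + \delta - 1)$ increases with $s > 0$, so
\[ -S \ind_A \leq \frac{n}{n + \delta - 1}\, W. \]
Since $\E[W] \geq \delta - 1 > 0$, inequality (\ref{sum}) yields
\[ p_0^{-1/n} \leq 1 + \frac{1}{n + \delta - 1} = \left(1 - \frac{1}{n+\delta}\right)^{-1}. \qedhere \]
\end{proof}

\end{document}
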